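\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}
\title[$3$D stratified Boussinesq flow with partial dissipation]
{Stability and instability for the $3$D stratified Boussinesq equations with partial dissipation: \\ a complete classification}
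\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $3$D Boussinesq equations near the hydrostatic equilibrium, allowing each of the three viscosities and each of the three thermal diffusivities to be positive or zero. For all $64$ resulting patterns, we determine whether the equilibrium is stable in $H^m(\R^3)$, $m\geq7$. It is stable exactly when the viscosity acts in at least two directions and one of the following holds: heat diffuses in at least two directions; heat diffuses only vertically and both horizontal viscosities are positive; heat diffuses in only one horizontal direction and the vertical viscosity is positive. In the other $40$ cases, arbitrarily small Schwartz data produce solutions of arbitrarily large $H^m$ norm. In particular, full viscosity without thermal diffusion does not give stability. We also prove that the zero solution of the $3$D Navier--Stokes equations with viscosity in one direction is unstable.
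\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study the Boussinesq system with a separate viscosity and a separate thermal diffusivity in each coordinate direction:
\begin{equation}\label{B1}
\begin{cases}
\p_tv-\Delta_\nu v+(v\cdot\nabla)v+\nabla\Pi=\Theta e_3, & t>0,\ x\in\R^3,\\
\p_t\Theta-\Delta_\kappa\Theta+v\cdot\nabla\Theta=0, & t>0,\ x\in\R^3,\\
\nabla\cdot v=0, & t\geq0,\ x\in\R^3.
\end{cases}
\end{equation}
Here $v$, $\Pi$ and $\Theta$ are the velocity, pressure and temperature, and
\[
\Delta_\nu=\sum_{j=1}^3\nu_j\p_j^2,\qquad \Delta_\kappa=\sum_{j=1}^3\kappa_j\p_j^2,\qquad \nu_j,\kappa_j\geq0 .
\]
Vanishing coefficients model flows, such as those of the ocean and the atmosphere, in which mixing is much weaker in some directions than in others. For any coefficients, $(v,\Theta,\Pi)=(0,x_3,x_3^2/2)$ is a stationary solution, the hydrostatic equilibrium. With $\theta=\Theta-x_3$ and $p=\Pi-x_3^2/2$, the perturbation $z=(v,\theta)$ satisfies
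\begin{equation}\label{B2}
\begin{cases}
\p_tv-\Delta_\nu v-\theta e_3+(v\cdot\nabla)v+\nabla p=0,\\
\p_t\theta-\Delta_\kappa\theta+v_3+v\cdot\nabla\theta=0,\\
\nabla\cdot v=0,\qquad z(0)=z_0=(v_0,\theta_0).
\end{cases}
\end{equation}
The purpose of this paper is to decide, for every choice of the six coefficients, whether data that are small in $H^m(\R^3)$ give solutions that stay small in $H^m(\R^3)$.

We first review earlier work. For the Navier--Stokes equations, viscosity in two directions gives global solutions for small data; see Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Paicu \cite{Pa}. Paicu and Zhang \cite{PZ} studied flows whose dissipation is strong in only one direction. To our knowledge, stability in $\R^3$ with a single viscous direction has not been decided.

For \eqref{B2}, the question has been approached one pattern at a time. With horizontal viscosity and horizontal diffusivity, stability is due to Shang and Xu \cite{SX} and to Ji, Yan and Wu \cite{JYW}. Fujii and Li \cite{FL} then obtained $L^p$ decay rates that exhibit the dispersive effect of the stratification. Wu and Zhang \cite{WZ} treated horizontal viscosity and vertical diffusivity on $\R^2\times\mathbb T$ under a symmetry assumption, and posed the case of $\R^3$ as an open problem. Du and Wan \cite{DW} recently solved it in $H^2(\R^3)$. For horizontal viscosity and diffusivity in $x_1$ only, Yu, Zhong and Zhu \cite{YZZ} proved stability in $H^4(\R^3)$ under the additional assumption that $z_0$ and $\p_3^3z_0$ are small in $L^1$. In two dimensions, see \cite{WYZ} for stability with horizontal dissipation, and \cite{KPY,Park} for growth and long time behavior without thermal diffusion.

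We give the answer for all patterns. It depends on the directions of the dissipation relative to gravity, and not only on their number. The delicate situation is that of a single diffusive direction. A shear flow in the plane orthogonal to that direction tilts short temperature waves, on which the buoyancy has almost no effect. If viscosity leaves a \emph{horizontal} shear flow in this plane undamped, we show that the tilting is unbounded. An undamped \emph{vertical} flow, in contrast, oscillates because of the stratification, and we remove its contribution by a cubic correction of the energy.

After this correction, one term remains when the diffusion is horizontal. It contains the shear $\p_3v_2$ that arises as the isothermal surfaces slowly flatten. For $L^2$ data the time integral of this shear is unbounded, by a logarithm. Without thermal diffusion this causes instability even under full viscosity. With diffusion in $x_1$ we control it by an estimate for one-dimensional conservation laws, applied to the energy integrated over $(x_2,x_3)$.

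Several ingredients come from earlier work. The cross terms in Lemmas \ref{lem:lin} and \ref{lem:hidden} are compensating functions in the sense of Shizuta and Kawashima \cite{SK}; see \cite{YZZ} for their use in \eqref{B2}. Splitting the velocity gradient into a derivative in the diffusive direction and a part that is $L^{4/3}$ in time is the strategy of \cite{DW}. A weight built from the heat equation in $x_1$ is used in \cite{YZZ} to absorb the shear of localized solutions. Lemma \ref{lem:1d} is a dual form of that device, which requires no decay rate. The instability proofs use the shear flow of DiPerna and Majda \cite{DM} (see also \cite{BT}), slowly varying data as in Chemin and Gallagher \cite{CG}, and high frequency perturbations of flows with large deformation as in Bourgain and Li \cite{BL}.

Section \ref{sec:main} states the results. Section \ref{sec:pre} collects the inequalities that we need, and Section \ref{sec:lin} treats the linearized system. Stability is proved in Section \ref{sec:stab} and instability in Section \ref{sec:inst}.

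\section{Main results}\label{sec:main}
We begin with notation. The viscous and diffusive directions are
\[
A=\{j:\nu_j>0\},\qquad B=\{j:\kappa_j>0\}.
\]
For $I\subset\{1,2,3\}$ we write $\nabla_I=(\p_j)_{j\in I}$ and $\xi_I=(\xi_j)_{j\in I}$, and the subscript $\h$ stands for $\{1,2\}$. For a direction $n$, the subscript $n'$ refers to the two other variables. In an iterated norm such as $L^p_nL^q_{n'}$, the norm on the right is taken first. We write $\n{\cdot}$ for the $L^2$ norm, $\n f_{H^s}=\n{\jx^s\widehat f}$, and $\PP$ for the Helmholtz projection. The notation $a\lesssim b$ means $a\leq Cb$.

All initial velocities are divergence free. We use the classical local theory, whose proof by the energy method \cite[Chapter 3]{MB} is not affected by the linear terms in \eqref{B2}. For an integer $m\geq3$ and $z_0\in H^m$, there is a unique maximal solution $z\in C([0,T^*);H^m)$. Higher regularity persists on $[0,T^*)$, and $\n{z(t)}_{H^3}$ is unbounded if $T^*<\infty$.

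\begin{df}
The pair $(A,B)$ is \emph{admissible} if $|A|\geq2$ and one of the following holds:
\begin{enumerate}
\item $|B|\geq2$;
\item $B=\{3\}$ and $\{1,2\}\subset A$;
\item $B=\{1\}$ or $B=\{2\}$, and $3\in A$.
\end{enumerate}
\end{df}

\subsection{Stability}
\begin{thm}\label{thm:stab}
Let $(A,B)$ be admissible and let $m\geq7$ be an integer. There are $\delta,C>0$, depending only on $m$ and the coefficients, such that if $\n{z_0}_{H^m}\leq\delta$, then the solution of \eqref{B2} is global and
\[
\sup_{t\geq0}\n{z(t)}_{H^m}^2+\int_0^\infty\big(\n{\nabla_Av}_{H^m}^2+\n{\nabla_B\theta}_{H^m}^2\big)\,dt\leq C\n{z_0}_{H^m}^2 .
\]
Moreover, $\n{z(t)}_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{thm}

\subsection{Instability}
\begin{thm}\label{thm:inst}
Let $(A,B)$ be not admissible and let $m\geq3$ be an integer. For any $\delta,K>0$ there are a Schwartz datum $z_0$ and a time $t<T^*$ such that
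\[
\n{z_0}_{H^m}\leq\delta,\qquad \n{z(t)}_{H^m}>K .
\]
\end{thm}

\begin{cor}
For every integer $m\geq7$, the hydrostatic equilibrium is Lyapunov stable in $H^m(\R^3)$ if and only if $(A,B)$ is admissible:
\begin{center}
\upshape
\begin{tabular}{c|cccc}
 & $B=\emptyset$ & $B=\{1\},\{2\}$ & $B=\{3\}$ & $|B|\geq2$\\ \hline
$|A|\leq1$ & unstable & unstable & unstable & unstable\\
$A=\{1,2\}$ & unstable & unstable & stable & stable\\
$A=\{1,3\},\{2,3\}$ & unstable & stable & unstable & stable\\
$A=\{1,2,3\}$ & unstable & stable & stable & stable
\end{tabular}
\end{center}
\end{cor}

If the viscosity acts in at most one direction and that direction is horizontal, the instability is stronger, and it does not involve the buoyancy.

\begin{thm}\label{thm:NS}
Let $A\subset\{1\}$, let $m\geq3$ be an integer, and let $s,\delta,K>0$. There are a datum $z_0=(v_0,0)\in C_c^\infty$ and a time $t<T^*$ such that $\n{v_0}_{H^m}\leq\delta$ and $\n{v(t)}_{H^s}>K$. The same holds for the Navier--Stokes equations
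\[
\p_tv-\nu_1\p_1^2v+(v\cdot\nabla)v+\nabla p=0,\qquad\nabla\cdot v=0\qquad\text{in }\R^3.
\]
\end{thm}

\begin{rem}
We comment on the scope of these results.
\begin{enumerate}
\item The patterns $(\{1,2\},\{1\})$ and $(\{1,3\},\{1\})$ differ only by an exchange of $x_2$ and $x_3$. The first is unstable and the second is stable, so the direction of gravity decides the outcome.
\item Theorem \ref{thm:inst} with $m=4$ shows that the theorem of \cite{YZZ} becomes false if its $L^1$ assumptions are omitted.
\item Theorem \ref{thm:inst} does not assert blow-up. When $|A|\geq2$, the quantity shown to grow is the highest order norm of the temperature. This is compatible with stability for localized data or in weaker norms.
\item We do not claim that $m\geq7$ is optimal. For the patterns of \cite{JYW,DW}, stability is known in $H^2$.
\end{enumerate}
\end{rem}

\section{Anisotropic inequalities}\label{sec:pre}
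\begin{lemm}
Let $l\neq n$, and let $I\neq I'$ be two-element subsets of $\{1,2,3\}$. Then
\begin{align}
\n f_{L^\infty_nL^2_{n'}}^2&\lesssim\min\big\{\n f\n{\p_nf},\ \n f_{H^1}\n{\p_nf}_{H^{-1}}\big\},\label{i1}\\
\n f_{L^2_nL^\infty_{n'}}^2&\lesssim\n f_{H^1}\n{\p_lf}_{H^1},\label{i2}\\
\n{fgh}_{L^1}&\lesssim\n f_{H^1}\n g_{L^\infty_lL^2_{l'}}\n h^{1/2}\n{\p_nh}^{1/2},\label{i3}\\
\n{\widehat f}_{L^{8/7}}&\lesssim\n f_{H^1}^{1/4}\n{\nabla_If}_{H^1}^{3/4},\label{i4}\\
\n{fg}&\lesssim(\n f\n g)^{1/4}(\n{\nabla_If}\n{\nabla_{I'}g})^{3/4},\label{i5}\\
\n f_{L^2_nL^\infty_{n'}}&\lesssim\n{\widehat f}_{L^1_{n'}L^2_n}.\label{i6}
\end{align}
\end{lemm}
\begin{proof}
The one-dimensional inequality $\sup|f|^2\leq2\n f\n{f'}$ gives the first bound in \eqref{i1}. Combined with $H^1(\R)\subset L^\infty(\R)$ in the third direction, it gives \eqref{i2}.

For the second bound in \eqref{i1}, let $\mu>0$, $w=\mu\jx^2+\mu^{-1}\xi_n^2\jx^{-2}$ and $R=\langle\xi_{n'}\rangle$. Then $w\gtrsim\mu R^2+\xi_n^2/(\mu R^2)$ for $|\xi_n|\leq R$, and $w\gtrsim\mu\xi_n^2+\mu^{-1}$ otherwise. Hence $\int w^{-1}d\xi_n\lesssim1$. The Cauchy--Schwarz inequality in $\xi_n$ yields $\n f_{L^\infty_nL^2_{n'}}^2\lesssim\int w|\widehat f|^2d\xi$, and we optimize in $\mu$.

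For \eqref{i3}, let $k$ be the third direction. For fixed $x_l$,
\[
\iint|fgh|\,dx_ndx_k\leq\n f_{L^2_nL^\infty_k}\n g_{L^2_{l'}}\n h_{L^2_kL^\infty_n}.
\]
We apply the one-dimensional inequality to $f$ and $h$ and integrate in $x_l$.

Put $w_I=1+|\xi_I|/\mu$. If $k\notin I$, then $\n{\langle\xi_k\rangle^{-1}w_I^{-1}}_{L^{8/3}}=C\mu^{3/4}$, so H\"older's inequality and optimization in $\mu$ give \eqref{i4}. For $I=\{k,l\}$ and $I'=\{k,n\}$, Young's inequality gives
\[
\n{\widehat f*\widehat g}\leq\n{\widehat f}_{L^2_nL^1_lL^{4/3}_k}\n{\widehat g}_{L^1_nL^2_lL^{4/3}_k}.
\]
The norms $\n{w_I^{-1}}_{L^\infty_nL^2_lL^4_k}$ and $\n{w_{I'}^{-1}}_{L^2_nL^\infty_lL^4_k}$ both equal $C\mu^{3/4}$, so \eqref{i5} follows in the same way. Finally, \eqref{i6} follows from Fourier inversion in $x_{n'}$, Minkowski's inequality and Plancherel's theorem in $x_n$.
\end{proof}

The next lemma limits the concentration of a conserved density on intervals of length $\sqrt t$.

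\begin{lemm}\label{lem:1d}
Let $\rho,J,H$ be smooth functions on $[0,T]\times\R$, integrable together with their first derivatives, such that $\p_t\rho+\p_xJ=H$. Then, with a constant independent of $T$,
\[
\n{t^{-1/4}\rho}_{L^2_{t,x}}\lesssim\n{\rho(T)}_{L^1}+\n H_{L^1_{t,x}}+\n J_{L^2_tL^1_x}+\n{\p_x\rho}_{L^2_tL^1_x}.
\]
\end{lemm}
\begin{proof}
Let $\phi\in C_c^\infty((0,T)\times\R)$ with $\n\phi_{L^2_{t,x}}=1$, and put $c(t)=\n{\phi(t)}$. Solve $\p_tW-\p_x^2W=t^{-1/4}\phi$ with $W(0)=0$. The heat kernel bounds give
\begin{align*}
\n{W(t)}_{L^\infty}&\lesssim\int_0^t(t-\tau)^{-1/4}\tau^{-1/4}c(\tau)\,d\tau\lesssim1,\\
\n{\p_xW(t)}_{L^\infty}&\lesssim\int_0^1(1-\sigma)^{-3/4}\sigma^{-1/4}c(\sigma t)\,d\sigma.
\end{align*}
Since $\n{c(\sigma\,\cdot)}_{L^2}\leq\sigma^{-1/2}$, Minkowski's inequality yields $\n{\p_xW}_{L^2_tL^\infty_x}\lesssim1$. The claim now follows by duality from
\[
\iint t^{-1/4}\phi\rho=\int W(T)\rho(T)-\iint WH+\iint\p_xW\,(\p_x\rho-J).\qedhere
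\]
\end{proof}

\section{Linear analysis}\label{sec:lin}
In this section $(A,B)$ is admissible and $B=\{b\}$. After exchanging $x_1$ and $x_2$ if necessary, we have $b\in\{1,3\}$. We estimate the components $\p_jv_i$ with
\begin{equation}\label{ij}
(i,j)=(2,3)\ \text{ if }b=1,\qquad i,j\in\{1,2\}\ \text{ if }b=3 .
\end{equation}
In both cases $j\in A$. Put $\Omega=\{\xi:|\xi_b|\leq|\xi_j|\}$ and $\cY=L^2_bL^\infty_{b'}$. Let $(v^{\rm lin},\theta^{\rm lin})$ solve the linearization of \eqref{B2} with datum $y$, and define
\[
\widehat{\cV(t)y}=1_\Omega\,\widehat{\p_jv_i^{\rm lin}}(t).
\]

\begin{lemm}\label{lem:lin}
For $t>0$ we have
\begin{align}
\n{\cV(t)y}_\cY&\lesssim t^{-7/8}\n{\jx^3\widehat y}_{L^{8/3}},\label{l1}\\
\n{\cV(t)y}_\cY&\lesssim t^{-1/2}(1+t)^{-3/4}\n G_{H^4}\quad\text{if }|\widehat y|\lesssim|\xi_\h||\widehat G|\text{ on }\Omega.\label{l2}
\end{align}
Moreover,
\begin{equation}\label{l3}
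\n{t^{1/4}\cV(t)y}_{L^2_t\cY}\lesssim\n y_{H^2}\ \ (b=1),\qquad
\n{\cV(t)y}_{L^{4/3}_t\cY}\lesssim\n y_{H^3}\ \ (b=3).
\end{equation}
\end{lemm}
\begin{proof}
\step{Step 1. Pointwise bounds.}
Fix $\xi\in\Omega$ and drop the superscript ``lin''. Set
\[
a=\sum_l\nu_l\xi_l^2,\qquad\omega=\frac{|\xi_\h|}{|\xi|},\qquad\gamma=\frac a{a^2+\omega^2},\qquad\mu^2=\gamma\omega^2\leq a .
\]
The equations are $\p_t\widehat v=-a\widehat v+\widehat\theta\pi$ and $\p_t\widehat\theta=-\kappa_b\xi_b^2\widehat\theta-\widehat v_3$, where $\pi=\widehat\PP(\xi)e_3$. We have $|\pi|=\omega$, $\pi_3=\omega^2$ and $|\widehat v_3|\leq\omega|\widehat v|$. Also $\kappa_b\xi_b^2\lesssim a$ on $\Omega$, since $j\in A$.

Because $\gamma\omega\leq1/2$, the quantity $E=|\widehat v|^2+|\widehat\theta|^2-\varepsilon\gamma\operatorname{Re}(\widehat v_3\overline{\widehat\theta})$ is comparable to $|\widehat v|^2+|\widehat\theta|^2$ for $0<\varepsilon\leq1$. For small fixed $\varepsilon$,
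\[
E'\leq-2a|\widehat v|^2-\frac\varepsilon2\gamma\omega^2|\widehat\theta|^2+C\varepsilon\gamma(a^2+\omega^2)|\widehat v|^2\leq-c\mu^2E .
\]
Thus $|\widehat v|+|\widehat\theta|\lesssim e^{-c\mu^2t}|\widehat y|$. Inserting this into the equation for $\widehat v$ gives $|\widehat v|\lesssim(e^{-at}+\omega a^{-1}e^{-c\mu^2t})|\widehat y|$. We use the first bound if $\omega\geq a$, where $\mu\sim\sqrt a$, and the second if $\omega<a$, where $\mu\sim\omega/\sqrt a$. This yields
\begin{equation}\label{pt1}
|\widehat{\cV(t)y}|\leq|\xi_j||\widehat v|\lesssim\sum_{\sigma\in\{\sqrt a,\,\mu\}}\sigma e^{-c\sigma^2t}|\widehat y| .
\end{equation}

Let $s=\min\{|\xi_\h|,|\xi_3|\}$ if $b=1$, and $s=|\xi|$ if $b=3$. On $\Omega$ we have
\[
\sqrt a\geq\mu\gtrsim\omega\sqrt a\,\jx^{-2}\gtrsim s\jx^{-2},\qquad s\gtrsim|\xi_b|+\min_{l\neq b}|\xi_l| .
\]
We also have $|\xi_\h||\widehat v_i|\lesssim s|\widehat v|$. This is clear unless $b=1$ and $|\xi_\h|>2|\xi_3|$. In that case $|\xi_\h|\sim|\xi_2|$ and $s=|\xi_3|$, and incompressibility gives $|\xi_2\widehat v_2|\leq2|\xi_3||\widehat v|$. Therefore, with $\Gamma_t=1_\Omega\exp(-cts^2\jx^{-4})$ and a smaller $c>0$,
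\begin{equation}\label{pt2}
|\widehat{\cV(t)y}|\lesssim t^{-1/2}\Gamma_t\min\{1,s/|\xi_\h|\}\,|\widehat y| .
\end{equation}

\step{Step 2. Integration in $\xi$.}
On the shell $\jx\sim\lambda\geq1$, the function $\Gamma_t$ is bounded by a sum of two Gaussians. Each has width $\lambda^2t^{-1/2}$ in $\xi_b$ and in one other variable, while the remaining variable is $O(\lambda)$. Hence
\[
\n{1_{\jx\sim\lambda}\Gamma_t}_{L^p_{b'}L^q_b}\lesssim(\lambda^2t^{-1/2})^{1/p+1/q}\lambda^{1/p}.
\]
We sum over dyadic $\lambda$, using also $s\Gamma_t\lesssim\min\{\lambda,\lambda^2t^{-1/2}\}\Gamma_{t/2}$, and obtain
\begin{gather*}
\n{\jx^{-3}\Gamma_t}_{L^{8/5}_{b'}L^8_b}\lesssim t^{-3/8},\qquad
\n{\jx^{-4}s\Gamma_t}_{L^2_{b'}L^\infty_b}\lesssim(1+t)^{-3/4},\\
\n{\jx^{-2}\Gamma_t}_{L^2_{b'}L^\infty_b}\lesssim t^{-1/4}.
\end{gather*}
By \eqref{i6}, \eqref{pt2} and H\"older's inequality, the first two bounds give \eqref{l1} and \eqref{l2}. The third and \eqref{pt1} give
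\[
t^{1/2}\n{\cV(t)y}_\cY^2\lesssim\sum_\sigma\int\sigma^2e^{-c\sigma^2t}\jx^4|\widehat y|^2\,d\xi,
\]
and integration in $t$ proves the first part of \eqref{l3}. If $b=3$, then $s=|\xi|$, so $\n{\jx^{-3}\Gamma_t}_{L^2_{b'}L^\infty_b}\lesssim(1+t)^{-1/2}$. Hence $\n{\cV(t)y}_\cY\lesssim t^{-1/2}(1+t)^{-1/2}\n y_{H^3}$, which proves the second part.
\end{proof}

\section{Nonlinear stability: Proof of Theorem \ref{thm:stab}}\label{sec:stab}
Let $(A,B)$ be admissible, with $b\in\{1,3\}$ if $B=\{b\}$. Let $z$ be an $H^\infty$ solution on $[0,T]$, and suppose that
\[
X:=\n z_{L^\infty_tH^m}+\n{\nabla_Av}_{L^2_tH^m}+\n{\nabla_B\theta}_{L^2_tH^m}
\]
is small. We shall prove
\begin{equation}\label{goal}
X^2\lesssim\n{z_0}_{H^m}^2+X^3 .
\end{equation}
All time norms are over $[0,T]$, and no constant depends on $T$. \emph{In this section, the statement that a function belongs to a space includes the statement that its norm is $O(X)$.} We use
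\[
\cD=L^2_tL^2_x,\qquad\cT_n=L^4_tL^\infty_nL^2_{n'},\qquad\cS_n=L^4_tL^2_nL^\infty_{n'},
\]
and note that $\n{fg}_\cD\leq\n f_{\cS_n}\n g_{\cT_n}$.

\subsection{Consequences of the dissipation}
Since $|A|\geq2$ and $\nabla\cdot v=0$, we have $\p_jv_j\in L^2_tH^m$ for every $j$. By \eqref{i1}, for $|\alpha|\leq m$,
\[
\p^\alpha v\in\cT_n\quad(n\in A),\qquad\p^\alpha\theta\in\cT_n\quad(n\in B).
\]
By \eqref{i2}, for $|\alpha|\leq m-1$, we have $\p^\alpha v\in\cS_n$ for all $n$, and $\p^\alpha\theta\in\cS_n$ if $B\neq\{n\}$. It follows that
\begin{equation}\label{prod}
\n{\p^\alpha v\,\p^\beta z}_\cD\lesssim X^2\qquad\text{if }|\alpha|,|\beta|\leq m\text{ and }|\alpha|+|\beta|<2m .
\end{equation}
Indeed, if $|\alpha|<m$ we put the first factor in $\cS_n$ and the second in $\cT_n$. If $|\alpha|=m$ we do the reverse, with $n\in A$ such that $B\neq\{n\}$. In particular,
\begin{equation}\label{prod2}
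\n{v\cdot\nabla z}_{L^2_tH^{m-1}}+\sum_{|\alpha|\leq m}\n{[\p^\alpha,v\cdot\nabla]z}_\cD\lesssim X^2 .
\end{equation}

The buoyancy provides additional dissipation for $\theta$, with a loss of derivatives.

\begin{lemm}\label{lem:hidden}
Let $B=\{b\}$. There is a splitting $\theta=\theta'+\theta''$ by Fourier cutoffs such that
\[
\nabla_\h\theta',\ \nabla_{\{1,3\}}\theta''\in L^2_tH^{m-2},
\]
and $\theta''=0$ unless $(A,B)=(\{1,3\},\{1\})$. Consequently,
\begin{equation}\label{hid}
\begin{gathered}
\p^\alpha\theta'\in\cT_2,\quad\p^\alpha\theta''\in\cT_3\quad(|\alpha|\leq m-1),\\
\p^\alpha\theta\in\cS_b\quad(|\alpha|\leq m-3),\qquad\p_2\p_3\theta\in L^2_tH^{m-3}.
\end{gathered}
\end{equation}
\end{lemm}
\begin{proof}
Let $j\in A$. With inner products in $H^{m-2}$, the equations give
\begin{align*}
\n{\p_j\PP(\theta e_3)}_{H^{m-2}}^2={}&\frac d{dt}\langle\p_jv_3,\p_j\theta\rangle
-\langle\p_j(\Delta_\nu v-v\cdot\nabla v),\p_j\PP(\theta e_3)\rangle\\
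&+\langle\p_jv_3,\p_j(v_3+v\cdot\nabla\theta-\Delta_\kappa\theta)\rangle .
\end{align*}
Integrating in time and using \eqref{prod2}, we find $\p_j\PP(\theta e_3)\in L^2_tH^{m-2}$. Hence $q(D)\theta\in L^2_tH^{m-2}$, where $q(\xi)=|\xi_b|+|\xi_\h||\xi_A|/|\xi|$.

If $b=3$, or if $b=1$ and $\{2,3\}\subset A$, then $q\gtrsim|\xi_\h|$ and we take $\theta''=0$. In the remaining case $q\gtrsim|\xi_1|+\min\{|\xi_2|,|\xi_3|\}$, and we let $\theta''$ be the part of $\theta$ with $|\xi_2|>|\xi_3|$. Now \eqref{hid} follows from the second bound in \eqref{i1} and from \eqref{i2}.
\end{proof}

\subsection{Estimates of the commutators}
Applying $\p_j^m$ to \eqref{B2} gives
\begin{equation}\label{en}
\begin{split}
\frac12\frac d{dt}\n{\p_j^mz}^2&+\sum_l\big(\nu_l\n{\p_l\p_j^mv}^2+\kappa_l\n{\p_l\p_j^m\theta}^2\big)\\
&=-\sum_{i=1}^3\sum_{k=1}^m\binom mk\int(Q^v_{ijk}+Q^\theta_{ijk})\,dx,
\end{split}
\end{equation}
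where $Q^f_{ijk}=(\p_j^kv_i)(\p_i\p_j^{m-k}f)\cdot(\p_j^mf)$.

\begin{lemm}\label{lem:comm}
All $Q^v_{ijk}$ and $Q^\theta_{ijk}$ are $O(X^3)$ in $L^1_{t,x}$, with the possible exception of the following terms when $B=\{b\}$:
\begin{enumerate}
\item $Q^\theta_{ij1}$ with $i\neq b$ and $j\neq b$;
\item $Q^\theta_{32m}$ when $b=1$.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{i3}, a product $fgh$ is $O(X^3)$ in $L^1_{t,x}$ if, for some $l\neq n$,
\begin{equation}\label{rule}
f\in L^2_tH^1,\qquad g\in\cT_l,\qquad h\in L^\infty_tL^2,\qquad\p_nh\in\cD .
\end{equation}
In $Q^v_{ijk}$, the third factor is in $L^2_tH^1$ if $j\in A$, and the second is if $i\in A$. Otherwise $i=j$, and the first factor is in $L^2_tH^1$. The two other factors satisfy \eqref{rule} with $l,n\in A$. If $|B|\geq2$, the same argument with $B$ in place of $A$ applies to $Q^\theta_{ijk}$. When one of the two other factors is a velocity, we choose $n\in B$ and $l\in A\setminus\{n\}$. This also covers the case $B=\{b\}$ with $i=b$ or $j=b$.

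It remains to consider $B=\{b\}$, $i,j\neq b$ and $k\geq2$. If $j\in A$ or $i=j$, the first factor is in $L^2_tH^1$. The second has order at most $m-1$, so by \eqref{hid} it is a sum of functions in $\cT_l$ with $l\neq b$. Thus \eqref{rule} holds with $n=b$. If $j\notin A$ and $i\neq j$, admissibility forces $b=1$ and $(i,j)=(3,2)$. For $2\leq k\leq m-1$, the second factor is then in $\cD$ by \eqref{hid}, and \eqref{prod} applies to the product of the other two.
\end{proof}

\subsection{Decomposition of the velocity gradient}
\begin{lemm}\label{lem:dec}
Let $B=\{b\}$ and let $(i,j)$ be as in \eqref{ij}. Then
\[
\p_jv_i=\p_bY+R+V,\qquad Y\in\cS_b,\quad R\in L^{4/3}_t\cY,\quad t^{1/4}V\in L^2_t\cY,
\]
and $V=0$ if $b=3$.
\end{lemm}
\begin{proof}
Set $\widehat Y=1_{\Omega^c}(\xi_j/\xi_b)\widehat v_i$. The multiplier is bounded, so $Y\in\cS_b$ by \eqref{i2}. We treat the frequencies in $\Omega$ by Duhamel's formula, after a change of unknown that removes the term $v_3\p_3\theta$.

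\step{Step 1. Normal form.}
Let $\widetilde\theta=\theta-\theta\p_3\theta$. From
\[
(\p_t-\kappa_b\p_b^2)\frac{\theta^2}2=-\theta v_3-\theta\,v\cdot\nabla\theta-\kappa_b|\p_b\theta|^2
\]
we see that $\widetilde z=(v,\widetilde\theta)$ solves the linearized system with the forcing $N=(N_v,N_\theta)$ given by
\begin{align*}
N_v&=\PP(\theta\p_3\theta\,e_3)-\sum_l\PP\p_l(v_lv),\\
N_\theta&=-v_\h\cdot\nabla_\h\theta+\theta\p_3v_3+\p_3\big(\theta\,v\cdot\nabla\theta+\kappa_b|\p_b\theta|^2\big).
\end{align*}
Therefore
\begin{equation}\label{duh}
\p_jv_i-\p_bY=\cV(t)\widetilde z(0)+\int_0^t\cV(t-\tau)N(\tau)\,d\tau .
\end{equation}

\step{Step 2. Structure of the forcing.}
For a two-element set $I$, say that $f$ has type $I$ if $f\in L^\infty_tH^5$ and $\nabla_If\in L^2_tH^5$. Then $v$ has type $I$ for $I\subset A$, and $v_n$ has every type if $n\notin A$. Since $m\geq7$, $\theta'$ has type $\{1,2\}$ and $\theta''$ has type $\{1,3\}$.

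An \emph{$F$-term} is a sum of products $fg$, where $f$ is a function of some type or a first derivative of one, and $g\in L^2_tH^3$. A \emph{$G$-term} is a sum of products of two functions of different types. By \eqref{i4}, $\jx^3\widehat f\in L^{8/3}_tL^{8/7}_\xi$. Young's inequality and \eqref{i5} therefore give
\begin{equation}\label{FG}
\n{\jx^3\widehat F}_{L^{8/7}_tL^{8/3}_\xi}\lesssim X^2,\qquad\n G_{L^{4/3}_tH^4}\lesssim X^2 .
\end{equation}
We now go through the terms of $N$.
\begin{itemize}
\item If $l\in A$, then $\p_l(v_lv)$ is an $F$-term. If $l\notin A$, then $v_lv$ is a $G$-term. In the latter case $|\xi_l|\leq|\xi_\h|$ on $\Omega$, since $l=3$ can occur only for $b=3$.
\item Since $\PP$ annihilates gradients,
\[
\PP(\theta\p_3\theta\,e_3)=\PP\big(-\theta'\nabla_\h\theta',\ \theta''\p_3\theta''\big)-\PP\big(\nabla_\h(\theta'\theta''),\ 0\big).
\]
The first vector consists of $F$-terms, and $\theta'\theta''$ is a $G$-term.
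\item We have $v_\h\cdot\nabla_\h\theta=v_\h\cdot\nabla_\h\theta'+v_1\p_1\theta''-\theta''\p_2v_2+\p_2(v_2\theta'')$. The first three summands are $F$-terms. The product $v_2\theta''$ is a $G$-term, because $2\notin A$ if $\theta''\neq0$.
\item The rest of $N_\theta$ is an $F$-term, because $\p_3v_3$, $v\cdot\nabla\theta$ and $\p_b\theta$ belong to $L^2_tH^4$.
\end{itemize}
Thus $N$ is a finite sum of forcings with divergence free velocity part, each of whose Fourier transforms is bounded on $\Omega$ by $C|\widehat F|$ or by $C|\xi_\h||\widehat G|$.

\step{Step 3. Conclusion.}
Convolution with $t^{-7/8}$ maps $L^{8/7}_t$ to $L^{4/3}_t$ by the Hardy--Littlewood--Sobolev inequality, and the kernel in \eqref{l2} is integrable. By \eqref{l1}, \eqref{l2} and \eqref{FG}, the integral in \eqref{duh} is $O(X^2)$ in $L^{4/3}_t\cY$. We put it in $R$. Since $\n{\widetilde z(0)}_{H^3}\lesssim X$, \eqref{l3} allows us to put the remaining term in $R$ if $b=3$, and to call it $V$ if $b=1$.
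\end{proof}

Let $f,g$ be derivatives of $\theta$ of order $m$. Then $f,g\in\cT_b\cap L^\infty_tL^2$ and $\p_bf,\p_bg\in\cD$. For any $Y\in\cS_b$ and $R\in L^{4/3}_t\cY$, H\"older's inequality gives
\begin{equation}\label{YR}
\n{Y\p_b(fg)}_{L^1_{t,x}}+\n{Yfg}_{L^2_tL^1_x}+\n{Rfg}_{L^1_{t,x}}\lesssim X^3 .
\end{equation}

\subsection{The corrected energy}
We turn to the case $B=\{1\}$. Put
\[
d=\sum_{j=2,3}\Big(\sum_l\nu_l|\p_l\p_j^mv|^2+\kappa_1|\p_1\p_j^m\theta|^2\Big).
\]

\begin{lemm}\label{lem:corr}
If $B=\{1\}$, then
\[
\sum_{j=2,3}\n{\p_j^mz}_{L^\infty_tL^2}^2+\n d_{L^1_{t,x}}\lesssim\n{z_0}_{H^m}^2+X^3 .
\]
\end{lemm}
\begin{proof}
Let $D_t=\p_t+v\cdot\nabla$. We write $f\approx g$ if $f-g=H+\nabla\cdot J$ with $\n H_{L^1_{t,x}}+\n J_{L^2_tL^1_x}\lesssim X^3$. Let $\cW=\cT_1\cap L^\infty_tL^2$. We shall use the product rules
\begin{equation}\label{rules}
\cS_1\cdot\cW\subset\cD,\qquad\cD\cdot\cW\subset L^2_tL^1_x,\qquad\cD\cdot\cD\subset L^1_{t,x}.
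\end{equation}
If $|\alpha|=m$ and $\alpha_1=0$, then $\p_1\p^\alpha z\in\cD$, since either $1\in A$ or $A=\{2,3\}$. Hence $\p^\alpha z\in\cW$.

\step{Step 1. Local balance laws.}
Let $(\alpha,\beta)$ be one of the pairs
\[
(me_2,me_2),\qquad((m-1)e_2+e_3,me_2),\qquad(me_3,me_3),
\]
and set
\[
q=\p^\alpha v\cdot\p^\beta v,\qquad r=\p^\alpha\theta\,\p^\beta\theta,\qquad c=\p^\alpha\theta\,\p^\beta v_3+\p^\beta\theta\,\p^\alpha v_3 .
\]
From \eqref{B2},
\begin{equation}\label{qr}
\begin{split}
D_tq&=c+\nabla\cdot J_q-2\sum_l\nu_l\,\p_l\p^\alpha v\cdot\p_l\p^\beta v-C_q,\\
D_tr&=-c+\nabla\cdot J_r-2\kappa_1\,\p_1\p^\alpha\theta\,\p_1\p^\beta\theta-C_r .
\end{split}
\end{equation}
Here $J_q=(\nu_l\p_lq)_l-\p^\alpha p\,\p^\beta v-\p^\beta p\,\p^\alpha v$ and $J_r=\kappa_1\p_1r\,e_1$. The terms $C_q,C_r$ are sums of products of a commutator from \eqref{prod2} with a function in $\cW$.

We claim that $J_q$ and $J_r$ are sums of products in $\cD\cdot\cW$. Only the pressure needs checking. We have
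\[
\p^\alpha p=\p^\alpha\Delta^{-1}\p_3\theta-\p^\alpha\Delta^{-1}\nabla\cdot(v\cdot\nabla v).
\]
The second term is in $\cD$ by \eqref{prod2}. The first is in $\cW$, and by \eqref{hid} it is in $\cD$ if $\alpha_2\geq1$. The same holds for $\beta$. This settles the first two pairs. For the third pair we use $\p_3^mv\in\cD$.

\step{Step 2. Cubic identities.}
Let $l\in\{2,3\}$. By \eqref{hid}, $\p_l\theta$ and $\nabla\p_l\theta$ belong to $\cS_1$, and $\p_l\theta\in L^\infty_{t,x}$. Multiplying \eqref{qr} by $\p_l\theta$ and using \eqref{rules}, we get
\[
\p_l\theta\,D_tq\approx\p_l\theta\,c,\qquad\p_l\theta\,D_tr\approx-\p_l\theta\,c .
\]
Next, $D_t\p_l\theta=-\p_lv_3+\kappa_1\p_1^2\p_l\theta-\p_lv\cdot\nabla\theta$. The products of the last two terms with $q$ or $r$ are $\approx0$ by \eqref{rules}. For the first of them we move one $\p_1$ onto $q$ or $r$, and for the second we use $\p_lv,\nabla\theta\in\cS_1$. Finally, $\p_lv_3\,q\approx0$ by \eqref{rule} if $l=3$ or $\alpha_3\geq1$, since $3\in A$. We conclude that
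\begin{equation}\label{cubic}
\begin{split}
D_t\big(\p_3\theta\,|\p_j^mz|^2\big)&\approx-\p_3v_3\,|\p_j^m\theta|^2=-Q^\theta_{331}\quad(j=3),\\
D_t\big(\p_3\theta\,|\p_j^mz|^2\big)&\approx-\p_3v_3\,|\p_j^m\theta|^2\approx Q^\theta_{221}\quad(j=2),\\
D_t\big(\p_2\theta\,\p_3\p_2^{m-1}z\cdot\p_2^mz\big)&\approx-Q^\theta_{321},\\
D_t\big(\p_3\theta\,|\p_2^mv|^2\big)&\approx2Q^\theta_{32m}.
\end{split}
\end{equation}
In the second line we used $\nabla\cdot v=0$ and $\p_1v_1|\p_2^m\theta|^2\approx0$, which is \eqref{YR} with $Y=v_1$.

\step{Step 3. Cancellation.}
By \eqref{qr} and Lemma \ref{lem:comm}, there is $J_0$ with $\n{J_0}_{L^2_tL^1_x}\lesssim X^2$ such that
\[
D_t\big(|\p_2^mz|^2+|\p_3^mz|^2\big)+2d-\nabla\cdot J_0\approx-2m\sum_{i,j\in\{2,3\}}Q^\theta_{ij1}-2Q^\theta_{32m}.
\]
Define
\begin{align*}
e={}&(1+2m\p_3\theta)|\p_2^mz|^2+(1-2m\p_3\theta)|\p_3^mz|^2\\
&-2m\,\p_2\theta\,\p_3\p_2^{m-1}z\cdot\p_2^mz+\p_3\theta\,|\p_2^mv|^2 .
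\end{align*}
By \eqref{cubic}, the corrections cancel every term on the right except the one with $Q^\theta_{231}=\p_3v_2\,\p_2\p_3^{m-1}\theta\,\p_3^m\theta$. Also $\nabla\cdot(ve)\approx0$, because $v\in\cS_1$. Lemma \ref{lem:dec} and \eqref{YR} now give
\begin{equation}\label{local}
\p_te+2d-\nabla\cdot J_0\approx-2mV\,\p_2\p_3^{m-1}\theta\,\p_3^m\theta .
\end{equation}

\step{Step 4. The remaining shear.}
Let $\rho(t,x_1)=\iint e\,dx_2dx_3$. As $X$ is small, Plancherel's theorem in $(x_2,x_3)$ shows that
\[
\rho\sim\iint\big(|\p_2^mz|^2+|\p_3^mz|^2\big)\,dx_2dx_3 .
\]
Integrating \eqref{local} over $(x_2,x_3)$, we obtain
\begin{equation}\label{marg}
\p_t\rho+\p_1J=-2\iint d\,dx_2dx_3+H+H_0,
\end{equation}
where $\n J_{L^2_tL^1}\lesssim X^2$, $\n H_{L^1}\lesssim X^3$ and $|H_0|\lesssim\n{V(t,x_1,\cdot)}_{L^\infty}\,\rho$. Moreover $\n{\p_1\rho}_{L^2_tL^1}\lesssim X^2$ by \eqref{rules}.

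The number $M=\n{t^{-1/4}\rho}_{L^2_{t,x_1}}$ is finite, since $z$ is smooth on $[0,T]$, and
\[
\n{H_0}_{L^1}\lesssim\n{t^{1/4}V}_{L^2_t\cY}\,M\lesssim XM .
\]
Lemma \ref{lem:1d} gives $M\lesssim X^2+XM$. Hence $M\lesssim X^2$ and $\n{H_0}_{L^1}\lesssim X^3$. Integrating \eqref{marg} in $x_1$ and $t$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
\begin{proof}
The nonlinear terms do not contribute to the $L^2$ energy identity, and $\n f_{H^m}\sim\n f+\sum_j\n{\p_j^mf}$. To prove \eqref{goal}, it therefore suffices to bound the time integral of the left side of \eqref{en} for $j=1,2,3$, up to equivalence of the energies.

If $|B|\geq2$, Lemma \ref{lem:comm} bounds the right side by $CX^3$. If $B=\{3\}$, the only other terms are $Q^\theta_{ij1}$ with $i,j\in\{1,2\}$. Their integrals are $O(X^3)$ by Lemma \ref{lem:dec}, an integration by parts in $x_3$, and \eqref{YR}. If $B=\{1\}$, we use Lemma \ref{lem:comm} for $j=1$ and Lemma \ref{lem:corr} for $j=2,3$. Thus \eqref{goal} holds in all cases.

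Since $X$ is continuous in $T$ and equals $\n{z_0}_{H^m}$ at $T=0$, a continuity argument gives $X\lesssim\n{z_0}_{H^m}$ for all $T<T^*$ when the datum is small. Hence $T^*=\infty$. For data in $H^m$, we mollify and pass to the limit, using uniqueness and lower semicontinuity.

Finally, each component $f$ of $z$ satisfies $\p_lf\in L^2(0,\infty;H^m)$ for some $l$. By \eqref{i1}, $\n f_{W^{1,\infty}}^2\lesssim\n f_{H^3}\n{\p_lf}_{H^3}$, so $\n{z(t)}_{W^{1,\infty}}$ is in $L^4(0,\infty)$. This function is Lipschitz, because $\p_tz$ is bounded in $H^{m-2}$. It therefore tends to zero.
\end{proof}

\section{Nonlinear instability: Proofs of Theorems \ref{thm:inst} and \ref{thm:NS}}\label{sec:inst}
In this section $L$ and $\lambda$ are large parameters. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on everything fixed before them. Constants written $C_0$ or $c_0$ depend only on $m$, $s$ and the fixed cutoff functions.

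\subsection{Approximate solutions}
Let $Z=(U,\vartheta)$ with $\nabla\cdot U=0$, and let $P$ be a pressure. The \emph{residual} $r$ is the left side of the two evolution equations in \eqref{B2}, evaluated at $(Z,P)$. If $z$ is a solution, the difference $y=z-Z=(w,\zeta)$ satisfies
\begin{equation}\label{diff}
\p_ty+v\cdot\nabla y+w\cdot\nabla Z+(\nabla(p-P),0)=(\Delta_\nu w+\zeta e_3,\ \Delta_\kappa\zeta-w_3)-r .
\end{equation}
In particular,
\begin{equation}\label{L2}
\frac12\frac d{dt}\n y^2+\sum_l\nu_l\n{\p_lw}^2\leq-\int(w\cdot\nabla Z+r)\cdot y\,dx .
\end{equation}

\begin{lemm}\label{lem:slow}
Fix $I\subset\{1,2,3\}$ and $k\geq3$. Let $\widetilde\p_l=L\p_l$ for $l\in I$ and $\widetilde\p_l=\p_l$ otherwise, and put $\tn f^2=\sum_{|\alpha|\leq k}\n{\widetilde\p^\alpha f}^2$. Let $Z=Z_L$ be an $H^\infty$ approximate solution on $[0,T_L]$ such that, as $L\to\infty$,
\[
\max_{|\alpha|\leq k+1}\n{\widetilde\p^\alpha Z}_{L^\infty_{t,x}}\lesssim T_L^{-1},\qquad
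\varepsilon_L:=\int_0^{T_L}\tn r\,dt=o\big(L^{|I|/2}T_L^{-1}\big).
\]
Then, for large $L$, the solution with $z(0)=Z(0)$ exists on $[0,T_L]$ and satisfies $\tn{z-Z}\lesssim\varepsilon_L$ and $\n{\nabla z}_{L^\infty}\lesssim T_L^{-1}$ there.
\end{lemm}
\begin{proof}
Rescale $x_l$ by $L$ for $l\in I$. The Sobolev and commutator inequalities in the rescaled variables give
\[
\n{\nabla y}_{L^\infty}\lesssim L^{-|I|/2}\tn y,\qquad
\n{[\widetilde\p^\alpha,w\cdot\nabla]y}\lesssim L^{-|I|/2}\tn y^2\quad(|\alpha|\leq k).
\]
We apply $\widetilde\p^\alpha$ to \eqref{diff} and test with $\widetilde\p^\alpha y$. The pressure and the coupling terms drop out, and we get
\[
\frac d{dt}\tn y\lesssim\big(T_L^{-1}+L^{-|I|/2}\tn y\big)\tn y+\tn r .
\]
As long as $\tn y\leq L^{|I|/2}T_L^{-1}$, Gronwall's inequality gives $\tn y\lesssim\varepsilon_L$. A continuity argument completes the proof.
\end{proof}

The next lemma detects growth in $H^k$ from an approximation in $L^2$.

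\begin{lemm}\label{lem:packet}
Let $k\geq1$ be an integer and let $c,M>0$. Suppose that, as $\lambda\to\infty$,
\begin{gather*}
\lambda^k\n{\varphi_\lambda}\to c,\qquad\liminf\lambda^{k-1}\n{\nabla\varphi_\lambda}\geq Mc,\\
\n{\Delta\varphi_\lambda}\lesssim\lambda^{2-k},\qquad\n{F_\lambda-\varphi_\lambda}=o(\lambda^{-k}).
\end{gather*}
Then $\liminf\n{F_\lambda}_{H^k}\geq cM^k$.
\end{lemm}
\begin{proof}
From $\n{\nabla\varphi_\lambda}^2\leq\n{\nabla F_\lambda}\n{\nabla\varphi_\lambda}+\n{F_\lambda-\varphi_\lambda}\n{\Delta\varphi_\lambda}$ we get $\liminf\lambda^{k-1}\n{\nabla F_\lambda}\geq Mc$. Now use $\n{\nabla F_\lambda}^k\leq\n{F_\lambda}^{k-1}\n{F_\lambda}_{H^k}$.
\end{proof}

We record a standard way to meet these hypotheses. Let $\Phi$ be a smooth volume preserving diffeomorphism whose inverse is not $M$-Lipschitz. There are a unit vector $\eta$ and an open set on which $|\nabla(\eta\cdot\Phi^{-1})|>M$. Choose $a\in C_c^\infty$ with $\n a=1$ such that $\Phi(\operatorname{supp}a)$ lies in this set. Then
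\begin{equation}\label{packet}
\varphi_\lambda=\lambda^{-k}\big(a\sin(\lambda\eta\cdot x)\big)\circ\Phi^{-1}
\end{equation}
satisfies the first three hypotheses of Lemma \ref{lem:packet} with $c=2^{-1/2}$.

We also need two truncated Couette flows. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ on the unit disc. Let $\chi_1\in C_c^\infty(\R)$ be odd with $\chi_1(y)=y$ on $[-1,1]$, and let $\chi_0$ be its compactly supported primitive. With $\nabla^\perp=(\p_2,-\p_1,0)$ and $\delta>0$, define
\[
U^{(3)}=-\frac\delta L\nabla^\perp\Big(x_1\chi\Big(\frac{x_{3'}}L\Big)\chi_1(x_3)\Big),\qquad
U^{(2)}=\frac\delta L\nabla^\perp\Big(\chi\Big(\frac{x_{2'}}L\Big)\chi_0(x_2)\Big).
\]
For $(n,i)=(3,2)$ or $(2,1)$ we have
\begin{equation}\label{core}
U^{(n)}=\delta L^{-1}x_ne_i\qquad\text{on }\{|x_{n'}|\leq L,\ |x_n|\leq1\},
\end{equation}
and $\n{U^{(n)}}_{H^m}\leq C_0\delta$. The field $U^{(n)}$ is $O(L^{-1})$, its $n$-th component is $O(L^{-2})$, and its support has volume $O(L^2)$. Each derivative in $x_{n'}$ gains a factor $L^{-1}$. Hence
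\begin{equation}\label{Ures}
U^{(n)}\cdot\nabla U^{(n)}=O(L^{-3}),\qquad\p_l^2U^{(n)}=O(L^{-3})\quad(l\neq n),
\end{equation}
and these bounds are preserved by $L\nabla_{n'}$ and $\p_n$. Finally, let $a_L=L^{-1}a_1(x_{n'}/L,x_n)$, where $a_1$ is a fixed smooth function with $\n{a_1}=1$, compactly supported in $\{|x_{n'}|<1,\ |x_n|<1\}$.

\subsection{At most one viscous direction}\label{ss:one}
\begin{proof}[Proof of Theorem \ref{thm:NS}]
We may assume $s\leq1$. Take $n=3$, fix a large $M$, and put
\[
T_L=ML/\delta,\qquad\Psi=\delta a_L\sin(x_2-\delta tx_3/L),\qquad Z=(U^{(3)}+\nabla^\perp\Psi,\,0),\qquad P=0 .
\]
Then $\n{Z(0)}_{H^m}\leq C_0\delta$. The vertical velocity of $Z$ is zero, so the temperature equation holds exactly. Write $U'=\nabla^\perp\Psi$. By \eqref{core}, $U'\cdot\nabla U^{(3)}=0$ and
\[
(\p_t+U^{(3)}\cdot\nabla)U'=\nabla^\perp\big(\delta^2L^{-1}x_3\,\p_2a_L\sin(x_2-\delta tx_3/L)\big)=O(L^{-3}).
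\]
Since $U_1'=O(L^{-1})$, $U_2'=O(L^{-2})$ and $\p_1$ gains $L^{-1}$, the terms $U'\cdot\nabla U'$ and $\p_1^2U'$ are also $O(L^{-3})$. On $[0,T_L]$ these bounds are preserved by $L\p_1$, $\p_2$ and $\p_3$. Together with \eqref{Ures}, they show that Lemma \ref{lem:slow} applies with $I=\{1\}$, $k=3$ and $\varepsilon_L\lesssim L^{-1}$. Thus
\[
v(T_L)=U^{(3)}+\delta a_L\cos(x_2-Mx_3)\,e_1+O(L^{-1})\qquad\text{in }H^2 .
\]
For large $M$ and $L$, the function $f=a_L\cos(x_2-Mx_3)$ satisfies $\n f_{H^1}\geq c_0M$ and $\n f_{H^2}\leq C_0M^2$. The inequality $\n f_{H^1}^{2-s}\leq\n f_{H^s}\n f_{H^2}^{1-s}$ then gives $\n f_{H^s}\geq c_0M^s$. Therefore
\[
\n{v(T_L)}_{H^s}\geq c_0\delta M^s-C_0\delta-o(1).
\]
As $\delta$ and $M$ are arbitrary, the first assertion follows. For the Navier--Stokes equations we use the same $U$, and omit the temperature from \eqref{diff} and Lemma \ref{lem:slow}.
\end{proof}

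By the symmetry between $x_1$ and $x_2$, this proves Theorem \ref{thm:inst} for $|A|\leq1$, except when $A=\{3\}$.

\begin{proof}[Proof of Theorem \ref{thm:inst} for $A=\{3\}$]
\step{Step 1. Planar Euler flows.}
We show that for any $\delta,K>0$ there are a solution $u$ of the $2$D Euler equations and $T>0$ such that
\begin{equation}\label{euler}
u(0)\in C_c^\infty(\R^2),\qquad\n{u(0)}_{H^m}\leq\delta,\qquad\n{u(T)}_{H^m}\geq K .
\end{equation}
Recall that such data give global $H^\infty$ solutions \cite{MB}.

Fix a nonzero smooth, compactly supported, circular steady flow $\bar u$. Its angular velocity is not constant. Hence its flow $\Phi_t$ has the property that, for any $M$, $\Phi_T^{-1}$ is not $M$-Lipschitz for some $T$. Choose $a$ and $\eta$ as in \eqref{packet} with $\Phi=\Phi_T$, and let $u=\bar u+w$ be the solution with
\[
w(0)=\lambda^{-m-1}(\p_2,-\p_1)\big(a\sin(\lambda\eta\cdot x)\big).
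\]
For large $\lambda$ we have $\n{u(0)}_{H^m}\leq C_0$. The $L^2$ energy estimate for $w$ gives $\n w\lesssim\lambda^{-m}$ on $[0,T]$.

Let $F=\p_1w_2-\p_2w_1$ and $\varphi=\lambda^{1-m}(a\sin(\lambda\eta\cdot x))\circ\Phi_t^{-1}$. Then $\n{(F-\varphi)(0)}\lesssim\lambda^{-m}$ and
\[
(\p_t+u\cdot\nabla)(F-\varphi)=-w\cdot\nabla(\operatorname{curl}\bar u+\varphi).
\]
Since $\n{\nabla\varphi}_{L^\infty}\lesssim\lambda^{2-m}\leq1$, we get $\n{(F-\varphi)(T)}\lesssim\lambda^{-m}$. Lemma \ref{lem:packet} with $k=m-1$ yields $\n{u(T)}_{H^m}\geq c_0M^{m-1}-C_0$ for large $\lambda$. As $M$ is arbitrary, the scaling $u\mapsto\varepsilon u(\varepsilon t)$ gives \eqref{euler}.

\step{Step 2. Slow vertical variation.}
Let $q$ be the pressure of $u$, which belongs to $H^\infty(\R^2)$. Let $\chi_2\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-1,1]$, and put
\[
\gamma=L^{-1/2}\chi_2(x_3/L),\qquad U=(\gamma u(\gamma t,x_\h),0),\qquad\vartheta=0,\qquad P=\gamma^2q(\gamma t,x_\h).
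\]
For each $x_3$ this solves the planar Euler equations, so $r=(\p_3P\,e_3-\nu_3\p_3^2U,\,0)$. Take $I=\{3\}$, $k=m$ and $T_L=TL^{1/2}$. Then $\widetilde\p^\alpha Z=O(L^{-1/2})$ and $\tn r\lesssim L^{-3/2}$, so $\varepsilon_L\lesssim L^{-1}$. By Lemma \ref{lem:slow}, $\n{(z-Z)(T_L)}_{H^m}\to0$. Since $\n{Z(0)}_{H^m}\leq C_0\delta$ and $\n{Z(T_L)}_{H^m}\geq\sqrt2K$, the theorem follows.
\end{proof}

In the remaining cases we argue by contradiction. If Theorem \ref{thm:inst} fails, there are $\delta_0,K>0$ with the following property:
\begin{equation}\label{hyp}
\begin{gathered}
\text{every Schwartz datum with }\n{z_0}_{H^m}\leq\delta_0\\
\text{has a global solution with }\sup_t\n{z(t)}_{H^m}\leq K .
\end{gathered}
\end{equation}

\subsection{Two viscous directions}
\begin{proof}[Proof of Theorem \ref{thm:inst} for $|A|=2$]
Up to exchanging $x_1$ and $x_2$, either $A=\{1,2\}$ and $B\subset\{1\}$, or $A=\{1,3\}$ and $B\subset\{3\}$. Take $(n,i)=(3,2)$ in the first case and $(n,i)=(2,1)$ in the second. In both cases
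\[
n\notin A,\qquad i\in A,\qquad B\subset A\setminus\{i\}.
\]
Fix $\delta$ small compared with $\delta_0$, fix $M$, and put $T_L=ML/\delta$ and $\lambda=L^{3/4}$.

Let $\bar z=(\bar v,\bar\theta)$ be the solution with datum $(U^{(n)},0)$. By \eqref{Ures}, Lemma \ref{lem:slow} applies to the time independent function $(U^{(n)},0)$, with $I=A$, $k=3$ and $\varepsilon_L\lesssim L^{-1}$. Thus, on $[0,T_L]$,
\[
\n{\bar v-U^{(n)}}\lesssim L^{-1},\qquad\n{\nabla\bar z}_{L^\infty}\lesssim L^{-1}.
\]
Define
\[
\Psi=\delta\lambda^{-m-1}a_L\sin\big(\lambda(x_i-\delta tx_n/L)\big),\qquad\varphi=\p_i\Psi,\qquad Z=\bar z+(0,\varphi).
\]
Let $z$ be the solution with datum $Z(0)$. This datum has norm at most $C_0\delta\leq\delta_0$. With the pressure of $\bar z$, the residual is $r=(-\varphi e_3,r_4)$, where
\[
r_4=(\p_t+U^{(n)}\cdot\nabla)\varphi-\Delta_\kappa\varphi+(\bar v-U^{(n)})\cdot\nabla\varphi .
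\]
By \eqref{core} the phase is transported exactly, and it does not depend on the variables in $B$. The first two terms are therefore $O(\lambda^{-m}L^{-2})$ in $L^2$. Since $\n{\nabla\varphi}_{L^\infty}\lesssim\lambda^{1-m}L^{-1}$, the third is $O(\lambda^{1-m}L^{-2})$. Because $i\in A$, viscosity absorbs the buoyancy term:
\[
\Big|\int\varphi w_3\,dx\Big|\leq\n\Psi\n{\p_iw}\leq\nu_i\n{\p_iw}^2+C\lambda^{-2m-2}.
\]
As $\n{\nabla Z}_{L^\infty}\lesssim L^{-1}$, \eqref{L2} and Gronwall's inequality give
\[
\n{(z-Z)(T_L)}\lesssim\lambda^{-m}\big(\lambda L^{-1}+L^{1/2}\lambda^{-1}\big)\lesssim\lambda^{-m}L^{-1/4}.
\]
At time $T_L$ the phase is $\lambda(x_i-Mx_n)$. We may thus apply Lemma \ref{lem:packet} to $F_\lambda=(\theta-\bar\theta)(T_L)$ and $\varphi(T_L)$, with $k=m$ and $c=2^{-1/2}\delta$. Together with \eqref{hyp}, it gives $2K\geq2^{-1/2}\delta M^m$. This is false for large $M$.
\end{proof}

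\subsection{Full viscosity without thermal diffusion}
\begin{proof}[Proof of Theorem \ref{thm:inst} for $A=\{1,2,3\}$ and $B=\emptyset$]
Assume \eqref{hyp} and fix $M$. We first construct a small solution whose flow map has large deformation.

\step{Step 1. Flattening of the isothermal surfaces.}
Let $g\neq0$ be real and odd with $\widehat g\in C_c^\infty(\R\setminus\{0\})$, and fix $\ell$ with $g'(\ell)\neq g'(0)$. Let $f$ be real with $\widehat f\in C_c^\infty(\R^2\setminus\{0\})$. For $\bar x\in\R^2$, define $S(\tau,\bar x,x_3)$ and $\Xi(\tau,\bar x,x_3)$ by
\[
\p_\tau S=\nu_3^{-1}\Delta_{\bar x}\p_3^{-4}S,\qquad S(0)=f(\bar x)g(x_3),\qquad\Xi=\nabla_{\bar x}\Delta_{\bar x}^{-1}\p_3S .
\]
The symbol of the first equation is negative on the support of the data. Hence $S$ and $\Xi$ are Schwartz functions that tend to zero uniformly as $\tau\to\infty$. Moreover,
\[
\Xi(0,0,x_3)=(\nabla\Delta^{-1}f)(0)\,g'(x_3).
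\]
The function $\xi/|\xi|^2$ is not in $L^2(\R^2)$, so $(\nabla\Delta^{-1}f)(0)$ can be arbitrarily large while $\n f$ is small. We can therefore choose $f$ with $\n f\n g_{H^m}\leq\delta_0/4$, and then $\tau_*>0$, so that the function $\Lambda(\bar x,x_3)=\Xi(\tau_*,\bar x,x_3)-\Xi(0,\bar x,x_3)$ satisfies
\begin{equation}\label{large}
|\Lambda(0,\ell)-\Lambda(0,0)|>M^2|\ell| .
\end{equation}

With $\tau=t/L^2$ and $\bar x=x_\h/L$, put
\[
U_\h=L^{-2}\p_\tau\Xi,\qquad U_3=-L^{-3}\p_\tau S,\qquad\vartheta=L^{-1}S,\qquad P=\p_3^{-1}\vartheta+\nu_3\p_3U_3 .
\]
Direct computation gives
\begin{gather*}
\nabla\cdot U=0,\qquad\p_t\vartheta+U_3=0,\\
\nu_3\p_3^2U_\h=\nabla_\h\p_3^{-1}\vartheta,\qquad\p_3P=\vartheta+\nu_3\p_3^2U_3 .
\end{gather*}
Every other term in the residual is at most $L^{-4}$ times a Schwartz function of $(\bar x,x_3)$. Hence $\n r\lesssim L^{-3}$ on $[0,T]$, where $T=\tau_*L^2$. For large $L$ we also have $\n{Z(0)}_{H^m}\leq\delta_0/2$.

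Let $\bar z=(\bar v,\bar\theta)$ be the solution with datum $Z(0)$, and write $\bar z-Z=y=(w,\zeta)$. By uniqueness, $\bar v_\h$ is even in $x_3$, while $\bar v_3$ and $\bar\theta$ are odd. Thus $w_3$ vanishes on $\{x_3=0\}$, and Hardy's inequality gives
\[
\n{w_3\p_3\vartheta}\leq2\n{x_3\p_3\vartheta}_{L^\infty}\n{\p_3w_3}\lesssim L^{-1}\n{\nabla w}.
\]
Since $\nabla U$ and $\nabla_\h\vartheta$ are $O(L^{-2})$, \eqref{L2} becomes
\[
\frac d{dt}\n y^2+c\n{\nabla w}^2\lesssim L^{-2}\n y^2+L^{-3}\n y .
\]
It follows that $\n{\nabla w}_{L^2(0,T;L^2)}\lesssim L^{-1}$. By the Sobolev inequality, $\n w_{L^1(0,T;L^6)}\lesssim1$.

\step{Step 2. Deformation of the flow map.}
Let $\Phi_t$ and $\Phi^U_t$ be the flows of $\bar v$ and $U$. The flow of $U$ moves points by $O(1)$ horizontally and by $O(L^{-1})$ vertically. Hence, uniformly in $x$,
\[
\Phi^U_T(x)=x+\big(\Lambda(x_\h/L,x_3),0\big)+O(L^{-1}).
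\]
Since $\int_0^T\n{\nabla U}_{L^\infty}dt\lesssim1$, Gronwall's inequality gives
\[
|\Phi_T(x)-\Phi^U_T(x)|\lesssim\int_0^T|w(t,\Phi_t(x))|\,dt .
\]
As $\Phi_t$ preserves volume, $\n{\Phi_T-\Phi^U_T}_{L^6}\lesssim1$.

The volume of $\{|x_\h|\leq L^{1/2},\ |x_3|\leq L^{-1/2}\}$ tends to infinity. This set therefore contains a point $x$ such that $\Phi_T-\Phi_T^U=o(1)$ both at $x$ and at $x+\ell e_3$. By \eqref{large}, $\Phi_T$ is not $M^2$-Lipschitz for large $L$. Since $\det\nabla\Phi_T=1$, we have $|\nabla\Phi_T|\leq|(\nabla\Phi_T)^{-1}|^2$ in operator norm. Thus $\Phi_T^{-1}$ is not $M$-Lipschitz. From now on $L$ is fixed.

\step{Step 3. A passive wave packet.}
Choose $a$ and $\eta$ as in \eqref{packet} with $\Phi=\Phi_T$, and put
\[
\varphi(t)=\tfrac12\delta_0\lambda^{-m}\big(a\sin(\lambda\eta\cdot x)\big)\circ\Phi_t^{-1},\qquad Z'=\bar z+(0,\varphi).
\]
For large $\lambda$ we have $\n{Z'(0)}_{H^m}\leq\delta_0$. Let $z$ be the solution with this datum. Since $B=\emptyset$, the residual of $Z'$ is exactly $(-\varphi e_3,0)$.

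Composition with $\Phi_t^{\pm1}$ is bounded on $H^1$, and hence by duality on $H^{-1}$. Therefore $\n{\varphi(t)}_{H^{-1}}\lesssim\lambda^{-m-1}$ on $[0,T]$. Also $\n{\nabla Z'}_{L^\infty}\lesssim1$. We apply \eqref{L2} to $z-Z'$ and absorb $\n\varphi_{H^{-1}}\n w_{H^1}$ by the viscosity. This gives $\n{(z-Z')(T)}\lesssim\lambda^{-m-1}$. Lemma \ref{lem:packet} with $F_\lambda=(\theta-\bar\theta)(T)$, together with \eqref{hyp}, now yields $2K\geq2^{-3/2}\delta_0M^m$. This is false for large $M$.
\end{proof}

Every pair that is not admissible has $|A|\leq1$, or $|A|=2$, or $(A,B)=(\{1,2,3\},\emptyset)$. The proof of Theorem \ref{thm:inst} is therefore complete.

\end{document}
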